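\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}

\title{Interactive Coding for Insertions and Deletions\\ at the Rates Known for Substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alternating two-party protocols can be protected against a $\delta$ fraction of bit flips at rate $1-O(\sqrt\delta)$ if the errors are oblivious, and at rate $1-O(\sqrt{\delta\log\log(1/\delta)})$ if they are adaptive (Haeupler, FOCS 2014). Against insertions and deletions the best known rate is $1-O(\sqrt{\delta\log(1/\delta)})$, even for oblivious errors (Haeupler-Shahrasbi-Vitercik, ICALP 2018). It has remained open whether loss of synchronization really has this extra cost.

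We close the gap by achieving both of Haeupler's rates on the binary insertion-deletion channel, in polynomial time and without shared randomness. Our main tool is a channel simulation that spends $O(1)$ bits per block on average and loses only $O(1)$ blocks per error, whatever the block length, against an adaptive adversary. Each block starts with a two-bit marker, and the sender surrounds it with a buffer of zeros only when her recent data happens to imitate a sequence of markers.
\end{abstract}

\section{Introduction}

Interactive coding, introduced by Schulman~\cite{Sch92,Sch96}, makes a conversation between two parties resilient to noise. Each bit may depend on the one just received, so the parties cannot collect their bits into long blocks and encode those. See Gelles~\cite{Gel17} for a survey.

A basic question is how close to $1$ the rate can be when the error fraction $\delta$ is small. For alternating binary protocols and substitution errors, Haeupler~\cite{Hae14} achieved rate $1-O(\sqrt\delta)$ against oblivious adversaries and $1-O(\sqrt{\delta\log\log(1/\delta)})$ against adaptive ones. Insertions and deletions bring a further difficulty. After a single such error the parties no longer agree on which bits are data and which are control information. Haeupler, Shahrasbi, and Vitercik~\cite{HSV18} overcame this at rate $1-O(\sqrt{\delta\log(1/\delta)})$, which remains the best known rate for either kind of adversary (see also~\cite[Theorem 4.5]{HS21b}).

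Their logarithm has a natural explanation. If every block of $R$ bits carries $h$ control bits and every error wastes $D$ blocks, then the rate loss is about $h/R+\delta RD\ge\sqrt{\delta hD}$. A marker that stands out among $R$ positions needs about $\log R$ bits, which suggests that $hD$ must grow like $\log R$. We show that both $h$ and $D$ can be constant on average.

\subsection{Our contributions}

\paragraph{Channel simulation with constant overhead per block.}
In Section~\ref{sec:sim} we turn an insertion-deletion channel into a substitution channel, in real time.

\begin{theorem}[Informal, see Theorem~\ref{thm:sim} for a formal statement]\label{thm:sim-inf}
A binary channel with a $\delta$ fraction of adaptive insertions and deletions can simulate $n$ rounds of a binary substitution channel at rate $1-O(\sqrt\delta)$. The simulated errors lie in $O(\delta n)$ bursts of length $O(1/\sqrt\delta)$, and so form an $O(\sqrt\delta)$ fraction of the rounds.
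\end{theorem}

In~\cite{HSV18}, both the rate loss and the simulated error fraction are $\Theta(\sqrt{\delta\log(1/\delta)})$.

\paragraph{High-rate interactive coding.}
In Section~\ref{sec:coding} we run a scheme that tolerates bursts on top of this simulation.

\begin{theorem}[Informal, see Theorem~\ref{thm:coding} for a formal statement]\label{thm:coding-inf}
Every alternating binary protocol can be protected against a $\delta$ fraction of insertions and deletions at rate $1-O(\sqrt\delta)$ if the adversary is oblivious, and at rate $1-O(\sqrt{\delta\log\log(1/\delta)})$ if it is adaptive. The schemes use private coins, run in polynomial time, and fail with exponentially small probability.
\end{theorem}

We do not prove a converse. However, a substitution is a special case of the errors we allow, so improving the order of either rate loss would also improve on~\cite{Hae14}. The $\log\log(1/\delta)$ factor comes only from the hashes that compare the parties' transcripts. Synchronization contributes no such factor, even against adaptive adversaries.

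\subsection{Related work}

\paragraph{High-rate interactive coding.}
Kol and Raz~\cite{KR13} initiated the study of rates close to $1$. They proved an upper bound of $1-\Omega(\sqrt{\delta\log(1/\delta)})$ for random substitutions, using protocols with an irregular order of speaking. Haeupler's schemes show that this bound does not extend to alternating binary protocols. Section~\ref{sec:coding} follows the rewinding approach of~\cite{Sch92,BK12,Hae14}. In particular, the two-level hash and the use of small-bias keys are Haeupler's.

\paragraph{Interactive coding for insertions and deletions.}
The model is due to Braverman, Gelles, Mao, and Ostrovsky~\cite{BGMO17}, who obtained a small constant rate over a large constant alphabet. Sherstov and Wu~\cite{SW19} obtained optimal resilience in that setting. The first efficient schemes, and the first with rate close to $1$, are those of~\cite{HSV18}. From that work we take the idea of simulating a substitution channel, of scrambling the data, of numbering blocks with a synchronization string~\cite{HS21a}, and of letting the receiver wait or catch up.

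\paragraph{Markers and buffers.}
Synchronizing by a marker that the data must avoid goes back at least to Gilbert~\cite{Gil60}, and buffers of zeros are standard in codes for deletions~\cite{SZ99,GW17}. In these works a marker or buffer can be recognized on its own. Our marker occurs all over the data. It is recognized only because it recurs at the right period, and buffers are inserted on demand to stop the data from doing the same.

\section{Preliminaries}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, and logarithms are to base $2$. Intervals are sets of consecutive integers. All constants hidden by $O(\cdot)$ are absolute.

\subsection{Channels and protocols}

We use the model of~\cite{BGMO17}. A party answers every bit it receives by sending one bit, and each such activation is a \emph{round} of that party. Exactly one bit is in transit at any time, starting with a dummy bit addressed to Alice. The adversary either delivers this bit unchanged or makes an \emph{edit corruption}: it deletes the bit and delivers a bit of its choice to a party of its choice. After $t$ corruptions, the round counts of the two parties differ by at most $t+1$.

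An \emph{adaptive} adversary knows the inputs and everything that has happened so far, including past coin tosses. An \emph{oblivious} adversary chooses a \emph{pattern} in advance, independently of the parties' coins. A pattern lists the corrupted transmissions. For each one it gives the recipient and a function $\bits\to\bits$ that maps the deleted bit to the inserted one.

An \emph{alternating protocol} of length $n$ consists of $n$ \emph{exchanges}, in each of which Alice sends a bit and Bob replies with a bit. We treat its coins as part of its inputs. A \emph{coding scheme} of length $N$ succeeds if each party outputs the noiseless transcript within its first $N$ rounds. Its rate is $n/N$, and a $\delta$ fraction of errors means at most $2\delta N$ corruptions. A party that has finished keeps answering with zeros. Stopping it $2\delta N+1$ rounds later would change the rate by only $O(\delta+1/N)$.

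\subsection{A covering lemma}

\begin{lemma}\label{lem:cover}
Put nonnegative weights of total $t$ on finitely many integers, and let $\theta>0$. Suppose that each point of a set $X$ is the right endpoint of a given interval whose weight exceeds $\theta$ times its length. Then $X$ is covered by disjoint intervals among these, of total length at most $t/\theta$.
\end{lemma}
\begin{proof}
The set $X$ is finite. Repeatedly take the interval of the largest uncovered point. The chosen intervals are disjoint, so their weights sum to at most $t$.
\end{proof}

\subsection{Auxiliary results}

We use three known constructions.

\begin{lemma}[Synchronization strings~\cite{HS21a,CHLSW19}]\label{lem:sync}
For every $m$ there are a string $S_0\cdots S_{m-1}$ over an alphabet of constant size and an algorithm that assigns an index to each received symbol, using only the symbols received so far, with the following property. If the received string arises from $S$ by $k$ insertions and deletions, then all but $O(k)$ of the undeleted symbols are assigned their original index. The construction and the algorithm take polynomial time.
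\end{lemma}

\begin{lemma}[\cite{SZ99}]\label{lem:sz}
For all $s$ and $k$ there is a binary code with $s$ message bits and length $O(s+k)$ that corrects $k$ insertions and deletions, with polynomial-time encoding and decoding.
\end{lemma}

\begin{lemma}[Small-bias strings~\cite{NN93}]\label{lem:bias}
For all $M$ and $\eps\in(0,1/2)$, a string $K\in\F_2^M$ can be computed in polynomial time from $O(\log(M/\eps))$ uniform bits so that $|\E(-1)^{\langle a,K\rangle}|\le\eps$ for every $a\ne0$.
\end{lemma}

By Fourier expansion, such a $K$ lies in any affine subspace with probability within $\eps$ of the uniform probability. So if an event is decided by $d$ adaptive $\F_2$-linear queries to $K$, its probability is within $2^d\eps$ of its probability for uniform $K$.

We also need to keep a receiver informed of a slowly changing state. The next lemma is in the spirit of the trajectory codes of Ostrovsky, Rabani, and Schulman~\cite{ORS09}, and its proof uses Schulman's tree codes~\cite{Sch96}.

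\begin{lemma}[Tracking code]\label{lem:track}
Let states $s_i\in\bits^k$ evolve by a known rule $s_i=F(i,s_{i-1},z_i)$, where $z_i\in\bits^2$ and $s_{-1}$ is known. There is an online encoding with one $36$-bit symbol per step with the following property. For every finite set $E$ of steps there is a set $E^\star\supseteq E$ with $|E^\star|\le4|E|$ such that, for $i\notin E^\star$, the decoder recovers $s_i$ from any version of symbols $0,\dots,i$ that is correct outside $E$. Apart from evaluating $F$, each step takes time $2^{O(k)}$.
\end{lemma}
\begin{proof}
Given $c_0,\dots,c_{2k-1}\in\F_2^6$, encode bits $b_0,\dots,b_{2k-1}$ online by the symbols $\sum_{a\le j}b_ac_{j-a}$. If the $c_j$ are uniform, then an input of length $l$ starting with $1$ has $l$ independent uniform output symbols. At least half of them vanish with probability at most $2^l2^{-3l}$. Since $\sum_{l\ge1}2^{l-1}2^{-2l}<1$, some choice of the $c_j$ avoids all these events, and exhaustive search finds it. By linearity, the encodings of two inputs then differ in more than half of the positions from their first difference to any later point. Hence an input prefix is determined by any word that differs from its encoding in at most a quarter of every suffix.

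For $a\ge0$, let window $a$ consist of steps $ak,\dots,ak+2k-1$. In this window we encode three streams with the above code: the two coordinates of $z_i$, and the bits of $s_{ak-1}$ followed by zeros. Each step lies in at most two windows, which gives $36$ bits.

Let $E^\star$ be the set of right endpoints of intervals in which $E$ has density above $1/4$. Lemma~\ref{lem:cover} gives $|E^\star|\le4|E|$. For $i\notin E^\star$, decode the window whose second half contains $i$, or window $0$ if $i<k$. This gives the state before the window and all updates since.
\end{proof}

\section{Channel simulation with constant overhead per block}\label{sec:sim}

In a \emph{simulation}, Alice and Bob have black-box access to machines $\sA$ and $\sB$ that expect to talk in alternation. Alice can ask $\sA$ for its next bit and then hand it a reply. Bob can call $\sB$ on a bit and obtain its reply. Machines that have finished send zeros.

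\begin{definition}
Exchange $p$ is \emph{faithful} if $\sB$ has been called exactly $p-1$ times when $\sA$ is asked for its $p$-th bit, the next call to $\sB$ is on that bit, and its reply is the one handed to $\sA$.
\end{definition}

This section proves the following result. Theorem~\ref{thm:sim-inf} is the case $t=\Theta(\delta n)$ and $R=\Theta(1/\sqrt\delta)$.

\begin{theorem}\label{thm:sim}
There are absolute constants $C$ and $R_0$ such that for all integers $n,t\ge1$ and $R\ge R_0$ there is a private-coin simulation, running in time polynomial in $n,t,R$, with the following guarantee. For all $\sA,\sB$ and every adaptive adversary making at most $t$ edit corruptions, with probability at least $1-2e^{-t}$:
\begin{enumerate}
\item Each machine completes $n$ exchanges within the first $n+C(n/R+Rt)$ rounds of its party.
\item The unfaithful exchanges in $[n]$ are covered by at most $Ct$ intervals of length $R$.
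\end{enumerate}
\end{theorem}

We first describe the idea. Alice cuts her stream into frames of $R$ bits and starts each with $11$. Bob looks for occurrences of $11$ that recur with period about $R$. The data is scrambled, so it imitates this for $L$ frames near a given column with probability $2^{-\Omega(L)}$. That alone is not enough. An adaptive adversary can wait for an imitation lasting about $\log R$ frames close to the true marker, and then mislead Bob for that long with $O(1)$ errors.

Alice therefore watches her own stream. Whenever she finds an imitation of length $L$ within distance $L$ of the marker, she fills those columns with zeros for the next $L$ frames. This costs $O(L^2)$ bits with probability $2^{-\Omega(L)}$, which sums to $O(1)$ bits per frame. In return, an offset of $\sigma$ is \emph{always} refuted by the last $O(\sigma)$ frames, unless errors are dense in them.

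\subsection{Construction}

\paragraph{Frames.}
Alice sends $x_0,x_1,\dots$, and Bob receives $y_0,y_1,\dots$, where $y_v$ arrives in his round $v$. Position $iR+c$ with $0\le c<R$ is \emph{column} $c$ of \emph{frame} $i$. Let $\|a\|$ be the distance from $a$ to the nearest multiple of $R$. A string has a \emph{marker} at $a$ if its bits at $a$ and $a+1$ are both $1$. We extend $x$ and $y$ to negative positions by frames $110\cdots0$.

Only frames $0,\dots,m-1$ will be used, where $m$ is fixed at the end of the proof. Later frames are formed in the same way with arbitrary headers. A frame with header bits $b_1,\dots,b_{h_0}$ has the form
\[
11\circ 0b_10b_2\cdots0b_{h_0}0\circ(\text{body})\circ0 .
\]
Here $h_0$ is a constant, so $h=2h_0+4$ columns lie outside the body. Frame $i$ also has a \emph{buffer width} $w_i\ge0$. Body columns $c$ with $\|c\|\le w_i$ contain $0$, and the other body columns are \emph{slots}. A marker at a column $c\ne0$ must occupy two slots of the same frame.

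\paragraph{Buffers.}
Let $J=\lceil\log R\rceil$. The \emph{scales} are $L=2,4,\dots,2^J$. An \emph{$L$-epoch} is a sequence of $L$ consecutive frames whose first index is congruent to $L/2$ modulo $L$. Each frame starts an epoch of at most one scale.

\begin{definition}
A \emph{path} in an $L$-epoch chooses one column in each of its frames, say $c_1,\dots,c_L\in[R-1]$, with all $\|c_k\|\le L$. Its \emph{cost} is $\sum_{k<L}|c_{k+1}-c_k|$ plus the number of chosen positions at which $x$ has no marker. The epoch is \emph{suspicious} if some path has cost at most $L/20$.
\end{definition}

When an $L$-epoch starts at a frame $i\ge1$, Alice \emph{flags} it if the preceding $L$-epoch was suspicious. The width $w_i$ is the largest $L$ such that frame $i$ lies in a flagged $L$-epoch, or $0$ if there is none.

\paragraph{Encoding.}
Number the slots $1,2,\dots$ across all frames. The state $s_i$ consists of the number of slots before frame $i$ and the flags of the $J$ epochs containing frame $i$. It has $O(\log(mR))$ bits. It is determined by $i$, $s_{i-1}$, and at most one new flag, and it determines the columns and numbers of all slots in frame $i$.

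At the start of frame $i$, Alice draws a uniform \emph{mask} bit $\mu_i$. The header consists of $\mu_i$, the symbol $S_i$ of Lemma~\ref{lem:sync}, and symbol $i$ of the tracking code for the states. In slot $p$ she asks $\sA$ for its $p$-th bit, sends it XORed with $\mu_i$, and hands the next bit she receives to $\sA$. She ignores all other replies.

\paragraph{Decoding.}
Let $D^\star=3\cdot2^J<6R$. A \emph{trail} from $v$ is a sequence of integers $v=v_0,v_1,\dots,v_{D^\star}$. Its step $k\ge1$ costs $|v_{k-1}-v_k-R|$, plus $1$ if $y$ has no marker at $v_k$. We call $v$ an \emph{anchor} if there is a trail from $v$ whose first $D$ steps cost at most $D/120$ in total, for every $D\le D^\star$. All gaps in such a trail are within $R/20$ of $R$, so this depends only on bits received before round $v$. Bob acts as follows.
\begin{enumerate}
\item Finding frames. He \emph{opens} a frame in round $v$ if $v$ is an anchor and he opened none in the previous $R-1$ rounds. He then reads rounds $v,\dots,v+R-1$ as a frame.
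\item Reading headers. He feeds the synchronization symbol to the algorithm of Lemma~\ref{lem:sync} and obtains an index $i$. He writes the tracking symbol into cell $i$ of a table, initially all zero, and decodes cells $0,\dots,i$ to obtain a state. If decoding fails he uses an arbitrary state.
\item Running $\sB$. Suppose that this state makes the current round slot $p$, and that $\sB$ has been called $\nu$ times. If $p=\nu+1$, he unmasks the received bit, calls $\sB$ on it, and sends the reply. If $p>\nu+1$, he calls $\sB$ twice on $0$ and discards the replies. If $p\le\nu$, he does not call $\sB$.
\end{enumerate}
Whenever no reply was specified, he sends $0$.

\subsection{Analysis}

We begin with the property that the buffers enforce.

\begin{claim}\label{clm:epochs}
Two consecutive $L$-epochs are never both suspicious.
\end{claim}
\begin{proof}
Suppose the first is suspicious. Negative frames have markers only in column $0$, so it contains a nonnegative frame. Hence the second starts at a frame $i\ge1$ and is flagged. It then has no marker in any column $c\ne0$ with $\|c\|\le L$, and all its paths cost at least $L$.
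\end{proof}

Next we describe the channel from Bob's side. Let $\alpha(v)$ be the position of the last bit that Alice has sent when Bob receives $y_v$, or $-1$ if there is none. Let $e_v$ be the number of corruptions since his previous reception (for $v=0$, since the start). For $v<0$ put $\alpha(v)=v$ and $e_v=0$. Then $\alpha$ is nondecreasing, $\sum_ve_v\le t$, and
\begin{equation}\label{eq:drift}
|\alpha(v')-\alpha(v)-(v'-v)|\le\sum_{v<u\le v'}e_u\qquad\text{for all }v\le v'.
\end{equation}
If $e_v=0$, then $y_v=x_{\alpha(v)}$ and Bob's previous reply, if any, was delivered unchanged. Call $v$ \emph{quiet} if
\[
E_D(v):=\sum_{v-2DR<u\le v}e_u\le\frac D{480}\qquad\text{for all }D\in[D^\star].
\]
For quiet $v$ we have $E_1(v)=0$ and $E_D(v)<R/80$.

\begin{claim}\label{clm:anchor}
A quiet round $v$ is an anchor if and only if $R$ divides $\alpha(v)$.
\end{claim}
\begin{proof}
Write $E_D=E_D(v)$. Suppose first that $R$ divides $\alpha(v)$. Put $a_k=\alpha(v)-kR$ and $v_0=v$, and for $k\ge1$ let $v_k=\min\{u:\alpha(u)\ge a_k\}$. By~\eqref{eq:drift} we have $v-2kR<v_k\le v_{k-1}$ and $0\le\alpha(v_k)-a_k\le e_{v_k}$. Therefore
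\[
|v_{k-1}-v_k-R|\le e_{v_{k-1}}+e_{v_k}+\sum_{v_k<u\le v_{k-1}}e_u .
\]
The right-hand side is below $R/20$, so the pairs $\{v_k,v_k+1\}$ are disjoint. Its sum over $k\le D$ is then at most $3E_D$. If $e_{v_k}=e_{v_k+1}=0$, the marker of $x$ at $a_k$ appears in $y$ at $v_k$. So the first $D$ steps cost at most $4E_D\le D/120$, and $v$ is an anchor.

Now suppose that $\sigma=\|\alpha(v)\|\ge1$ and that a trail $(v_k)$ makes $v$ an anchor. Let $L$ be the least power of two with $L\ge2\sigma$. Then $L$ is a scale and $L<4\sigma$. Put $D=3L$ and $a_k=\alpha(v_k)$. The pairs $\{v_k,v_k+1\}$ with $k\in[D]$ are disjoint and lie in $(v-2DR,v]$. A marker of $y$ at $v_k$ gives a marker of $x$ at $a_k$ unless $e_{v_k}+e_{v_k+1}>0$. Together with~\eqref{eq:drift}, this yields
\begin{equation}\label{eq:cost}
\sum_{k=1}^{D}\Big(|a_{k-1}-a_k-R|+\mathbf 1[x\text{ has no marker at }a_k]\Big)\le\frac D{120}+2E_D\le\frac{3L}{80}<\frac L{20}<\sigma .
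\end{equation}
Let $a_0$ lie in frame $i$, and write $a_k=(i-k)R+c_k$. By~\eqref{eq:cost} we have $|c_k-c_0|<\sigma$. Since $\|c_0\|=\sigma$, it follows that $c_k\in[R-1]$ and $\|c_k\|<2\sigma\le L$. The frames $i-3L,\dots,i-1$ contain two consecutive $L$-epochs. By~\eqref{eq:cost}, the columns $c_k$ form a path of cost below $L/20$ in each of them. This contradicts Claim~\ref{clm:epochs}.
\end{proof}

Call a frame $i\in\{0,\dots,m-1\}$ \emph{good} if neither its bits nor Bob's replies to them are corrupted, Bob opens a frame when its first bit arrives, and he finds the correct state $s_i$. Otherwise call it \emph{bad}. Let $\beta$ be the number of bad frames.

\begin{claim}\label{clm:bad}
In every execution, $\beta=O(t)$.
\end{claim}
\begin{proof}
Call frame $i$ \emph{aligned} if $\alpha(v)=iR$ for some $v$ such that all of $[v-R,v+R]$ is quiet. In that case $e_u=0$ throughout this interval. By Claim~\ref{clm:anchor}, $v$ is an anchor and the previous $R-1$ rounds are not. So Bob opens a frame at $v$, and the frame and his replies arrive intact.

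By Lemma~\ref{lem:cover}, the rounds that are not quiet are covered by disjoint intervals of total length at most $960Rt$. Each contains a corruption, so there are at most $t$ of them. Extend each by $R$ on both sides and merge those that overlap. By~\eqref{eq:drift}, the image of the result under $\alpha$ lies in at most $t$ intervals of total length $O(Rt)$, and these contain $O(t)$ multiples of $R$. Also, at most $t$ integers are missing from the image of $\alpha$. Hence all but $O(t)$ frames are aligned.

Consider the rounds $v\ge0$ with $\alpha(v)<mR$. There are at most $mR+t$ of them, so Bob opens at most $m+t+1$ frames in them, including all aligned ones. The synchronization symbols he reads therefore arise from $S$ by $O(t)$ insertions and deletions, with those of aligned frames undeleted. By Lemma~\ref{lem:sync}, all but $O(t)$ of the opened frames are aligned and correctly indexed.

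Let $E$ be the set of $i$ such that frame $i$ is not aligned, is wrongly indexed, or shares its index with another of these opened frames. Then $|E|=O(t)$. When Bob has read the header of a frame $i\notin E$, cells $0,\dots,i$ of his table are correct outside $E$. By Lemma~\ref{lem:track}, every frame outside $E^\star$ is good.
\end{proof}

\begin{claim}\label{clm:faithful}
In every execution, the slots $p$ of the first $m$ frames for which exchange $p$ is unfaithful are covered by $O(t)$ intervals of length $R$.
\end{claim}
\begin{proof}
Let $\Delta$ be the number of slots that Alice has used minus the number of calls to $\sB$. Just before slot $p$ of a good frame, $\Delta=p-1-\nu$. If $\Delta=0$, then exchange $p$ is faithful and $\Delta$ is again $0$ afterwards. Otherwise, Bob's rule decreases $|\Delta|$ by $1$.

Suppose that a good frame is separated from the previous good frame, or from the start, by $k$ bad frames and $e$ corruptions. In this stretch Alice uses at most $kR$ slots and Bob has at most $kR+e$ rounds. So $|\Delta|$ grows by at most $2(kR+e)$. It follows that good frames contain at most $2(R\beta+t)$ unfaithful slots, and that these form an initial segment of each maximal run of good frames. Together with the slots of bad frames, they form at most $\beta+1$ intervals of total length at most $3R\beta+2t$. Now apply Claim~\ref{clm:bad}.
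\end{proof}

It remains to bound the space taken by buffers. This is the only step that uses randomness.

\begin{proposition}\label{prop:buffers}
With probability at least $1-2e^{-t}$ we have $\sum_{i=0}^{m-1}w_i=O(m+Rt)$.
\end{proposition}
\begin{proof}
Fix the coins of $\sA$, $\sB$, and the adversary, so that the execution is a function of the masks. Consider the moment when Alice starts frame $i\ge0$. Define the \emph{ideal} frame $i$ to be what she would send if, from the current states of $\sA$ and $\sB$, the frame suffered no corruption and Bob were told its starting point and $s_i$. Negative frames are their own ideal frames. A good frame equals its ideal frame.

In the ideal run Bob removes the mask. So the slots of ideal frame $i$ hold a string determined by $\mu_0,\dots,\mu_{i-1}$, with every bit XORed with $\mu_i$. Given the earlier masks, it thus has a marker in a given column $c\ne0$ with probability at most $1/2$.

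Call an $L$-epoch \emph{unlucky} if some path has cost at most $L/10$ with respect to the ideal frames. Let $z=1/20$. A path has at most $2L$ possible first columns, and $\sum_{d\in\mathbb Z}z^{|d|}=(1+z)/(1-z)$. Apply Markov's inequality to the sum of $z^{\mathrm{cost}}$ over all paths. Given the masks before the epoch, it is unlucky with probability at most
\[
z^{-L/10}\cdot2L\left(\frac{1+z}{1-z}\right)^{L}\left(\frac{1+z}2\right)^{L}\le2L\cdot0.8^L .
\]

At most $2m/L$ of the $L$-epochs are followed by an $L$-epoch that starts in $[m-1]$. Let $U_L$ be the number of unlucky ones among them. Conditioning on one epoch at a time gives
\[
\E\,e^{LU_L/10}\le\big(1+2L\cdot0.8^Le^{L/10}\big)^{2m/L}\le\exp(4m\cdot0.9^L).
\]
For $L=2^j$, Markov's inequality now shows that
\[
LU_L/10\le4m\cdot0.9^L+t+J-j
\]
except with probability $e^{-t-(J-j)}$. These probabilities sum to less than $2e^{-t}$. If the bound holds at every scale, then
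\[
\sum_LL^2U_L\le40m\sum_LL\cdot0.9^L+10\sum_{j=1}^J2^j(t+J-j)=O(m+Rt).
\]

A suspicious epoch that is not unlucky contains more than $L/20$ bad frames. At most $20\beta/L$ of the $L$-epochs considered are of this kind. Each flagged $L$-epoch contributes at most $L^2$ to $\sum_iw_i$. Hence, by Claim~\ref{clm:bad},
\[
\sum_{i=0}^{m-1}w_i\le\sum_LL^2\Big(U_L+\frac{20\beta}L\Big)=O(m+Rt).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Frame $i$ has at least $R-h-2w_i$ slots. By Claim~\ref{clm:faithful} and Proposition~\ref{prop:buffers}, there is an absolute constant $C_1$ such that, with probability at least $1-2e^{-t}$, the first $m$ frames contain at least $m(R-C_1)-C_1Rt$ faithful exchanges. Take $R_0\ge2C_1$ and
\[
m=\left\lceil\frac{n+C_1Rt}{R-C_1}\right\rceil,\qquad\text{so that}\qquad mR=n+O(n/R+Rt).
\]
Then these frames contain a faithful exchange numbered at least $n$. It is complete within $mR+t+1$ rounds of either party, which proves the first item. Slots $1,\dots,n$ all lie in these frames, so Claim~\ref{clm:faithful} gives the second.

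Suspicious epochs and anchors are found by dynamic programming in time polynomial in $R$. The states have $O(\log(mR))$ bits, so the tracking code also takes polynomial time.
\end{proof}

\section{High-rate interactive coding for insertions and deletions}\label{sec:coding}

We now apply the simulation to prove our coding theorem.

\begin{theorem}\label{thm:coding}
There is a constant $\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$ and $n\ge1/\delta$. Every alternating protocol $\Pi$ of length $n$ has binary private-coin coding schemes that tolerate a $\delta$ fraction of edit corruptions, with length
\begin{enumerate}
\item $N=n\big(1+O(\sqrt\delta)\big)$ against oblivious adversaries;
\item $N=n\big(1+O(\sqrt{\delta\log\log(1/\delta)})\big)$ against adaptive adversaries.
\end{enumerate}
On every input they fail with probability at most $2^{-\delta n}$. They run in time polynomial in $n$, given oracle access to $\Pi$.
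\end{theorem}

The machines $\sA$ and $\sB$ run $\Pi$ one block at a time, compare hashes of their transcripts, and back up when these differ. One point needs care. Within a burst, one machine may be ahead of the other, so the errors seen by one can depend on later messages of the other. Our analysis therefore uses the randomness of a hash only at moments when the machines are in step.

\subsection{Construction}

\paragraph{Parameters.}
The two schemes differ only in the choice of $\lambda$ in the following table. Here $C\ge1$ is the constant of Theorem~\ref{thm:sim}, rounded up to an integer. Each parameter depends only on $n$, $\delta$, and those above it.

\begin{center}
\begin{tabular}{|c|c|l|}
\hline
Parameter & Value & Role\\
\hline
$t$ & $\lceil4\delta n\rceil$ & Bound on corruptions\\
$\lambda$ & $11$ (oblivious), $16+\lceil\log(1/\delta)\rceil$ (adaptive) & Digest length\\
$\kappa$ & $10+\lceil\log\lambda\rceil$ & Tag length\\
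$R$ & $\lceil\sqrt{\kappa/\delta}\,\rceil$ & Block and frame length\\
$B$ & $8C(2t+1)$ & Bound on bad iterations\\
$I$ & $\lceil n/R\rceil+15B$ & Number of iterations\\
$\eps$ & $2^{-2I\kappa-10\lambda B}$ & Bias of the key\\
\hline
\end{tabular}
\end{center}

Pad $\Pi$ with zeros forever. A \emph{block} records $R$ exchanges. The machines keep lists of blocks $T_\sA$ and $T_\sB$, initially empty. For a list $T$, let $\langle T\rangle\in\F_2^{2RI+1}$ consist of its bits, then a $1$, then zeros. The \emph{key} is an $\eps$-biased string from Lemma~\ref{lem:bias}, read as matrices $K_1,\dots,K_I\in\F_2^{\lambda\times(2RI+1)}$.

\paragraph{Phase 1: sending the key.}
Alice encodes the random seed of the key with the code of Lemma~\ref{lem:sz} for $4t$ errors. Let $N_1$ be its length, and put $N_0=N_1+t+1$. In her first $N_0$ rounds she sends the codeword followed by zeros. Bob answers with zeros in his first $N_0$ rounds.

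Bob decodes the first $N_1$ bits he receives. They share a subsequence of length at least $N_1-2t$ with the codeword, so he always obtains the key.

\paragraph{Phase 2: running the protocol.}
After its own round $N_0$, each party starts the simulation of Theorem~\ref{thm:sim}, with frame length $R$ and corruption bound $2t+1$. The simulated machines perform $I$ iterations, where iteration $i$ is as follows.
\begin{enumerate}
\item When asked for its first bit, $\sA$ draws a uniform $\rho\in\F_{2^\kappa}$. It sends $\rho$ to $\sB$.
\item Each machine computes the \emph{digest} $d=K_i\langle T\rangle$ of its list and the \emph{tag} $\sum_{j=1}^\lambda d_j\rho^{j-1}$. It sends the tag and the next symbol of a tracking code for the length of its list.
\item Each machine decodes the other's length. If the lengths and the tags both agree, it uses the next $R$ exchanges to continue $\Pi$ from its list, and appends the resulting block. Otherwise it sends $R$ zeros and removes its last block (if any), unless its list is the shorter one.
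\end{enumerate}
At the end, each party outputs the first $2n$ bits of its list.

\paragraph{Rate.}
The machines need $n'=I(R+O(\kappa))$ exchanges, and $N_0=O(I\kappa+\lambda t+\log n)$. For small $\delta$ we have $R\ge\max(R_0,\lambda,\kappa)$. Since $n\ge1/\delta$, we have $t\le5\delta n$ and $\log n=O(\sqrt\delta\,n)$. So the length is
\[
N=N_0+n'+O(n'/R+Rt)=n+O(n\kappa/R+Rt+\log n)=n\big(1+O(\sqrt{\kappa\delta})\big).
\]
This is the claimed length in both cases. For small $\delta$ we have $N\le2n$, so there are at most $2\delta N\le t$ corruptions. Both parties reach round $N$ within $5n$ transmissions, and we consider the execution only up to that point.

\subsection{Analysis}

We first check that the change of phase does no harm.

\begin{claim}\label{clm:phase}
Phase 2 is an execution of the simulation with at most $2t+1$ edit corruptions. If we fix a pattern, the masks, and all the elements $\rho$, then it depends on the key only through the tags.
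\end{claim}
\begin{proof}
When the first party enters Phase 2, the other has had at least $N_0-t>N_1$ rounds. So it has at most $t$ rounds of Phase 1 left. Regard these rounds as part of the channel. Each then adds at most one corruption, and one more accounts for the first delivery in Phase 2. The bit that caused this delivery was sent as $0$, and so are all later bits of Phase 1. Hence no bit of the codeword enters Phase 2.
\end{proof}

Suppose that the conclusions of Theorem~\ref{thm:sim} hold. An iteration has at least $R$ exchanges, so at most $2C(2t+1)$ iterations contain an unfaithful one. Call an iteration \emph{good} if all its exchanges are faithful and both lengths are decoded correctly, and \emph{bad} otherwise. By Lemma~\ref{lem:track}, at most $B$ iterations are bad. A \emph{collision} is a good iteration that starts with different lists and has equal tags.

Call iteration $i$ \emph{exposed} if, when $\sA$ is asked for its first bit, $\sB$ has received exactly the calls of the first $i-1$ iterations and $T_\sA\ne T_\sB$. At that moment $K_i$ has not been used and $\rho$ has not been drawn. Every collision is exposed. We define two events concerning the first $9B$ exposed iterations, or all of them if there are fewer:
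\begin{itemize}
\item $\mathcal E_1$: in at least $B$ of them the digests are equal.
\item $\mathcal E_2$: in at least $B$ of them the digests differ but give equal tags at the $\rho$ drawn by $\sA$.
\end{itemize}
Both events are defined whether or not the simulation succeeds.

\begin{claim}\label{clm:hash}
Each of $\mathcal E_1$ and $\mathcal E_2$ has probability at most $2^{-B}$.
\end{claim}
\begin{proof}
Different digests give different polynomials of degree less than $\lambda$. Given the past, they agree at the fresh $\rho$ with probability at most $\lambda/2^\kappa\le2^{-10}$. So $\Pr[\mathcal E_2]\le2^{9B}2^{-10B}$.

For $\mathcal E_1$, fix a pattern of at most $t$ corruptions, the masks, and all the elements $\rho$. If the key were uniform, then by Claim~\ref{clm:phase} each exposed iteration would have equal digests with conditional probability $2^{-\lambda}$. The probability of $\mathcal E_1$ would be at most $2^{9B-\lambda B}$.

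By the same claim, $\mathcal E_1$ is decided by $2I\kappa+9B\lambda$ adaptive linear queries to the key. Indeed, each tag takes $\kappa$ queries, and each of the at most $9B$ digest comparisons takes $\lambda$. So for the $\eps$-biased key its probability is at most
\[
2^{9B-\lambda B}+2^{2I\kappa+9B\lambda}\eps\le2^{(10-\lambda)B}.
\]
With $\lambda=11$, this settles the oblivious case.

An adaptive adversary follows some pattern in every execution. The number of patterns is at most
\[
\sum_{k\le t}\binom{5n}k8^k\le\Big(\frac{40en}t\Big)^t\le(32/\delta)^t\le2^{(\lambda-11)B},
\]
where $\lambda$ now has its adaptive value. A union bound over patterns, followed by averaging over the fixed coins, gives $\Pr[\mathcal E_1]\le2^{-B}$.
\end{proof}

\begin{proposition}\label{prop:correct}
If the conclusions of Theorem~\ref{thm:sim} hold and neither $\mathcal E_1$ nor $\mathcal E_2$ occurs, then both parties output the transcript of $\Pi$.
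\end{proposition}
\begin{proof}
Compare the two lists after equally many iterations. Let $P$ be the number of blocks in their longest common prefix, and let $Q=|T_\sA|+|T_\sB|-2P$. Adding or removing one block changes each of $P$ and $Q$ by at most $1$. So any iteration increases $Q$ by at most $2$ and decreases $P-Q$ by at most $4$.

Consider a good iteration that is not a collision. If the lists are equal, both machines append the same block, so $P$ increases and $Q$ stays $0$. If they differ, the longer list loses its last block, or both do if their lengths are equal. Then $Q$ decreases and $P$ is unchanged. In either case $P-Q$ increases by at least $1$.

Since $Q\ge0$, any initial sequence of iterations with $k$ collisions has at most $2(B+k)$ good iterations that decrease $Q$. So at most $3(B+k)$ of its iterations start with different lists. If there were $2B$ collisions, the first $2B$ would thus lie among the first $9B$ exposed iterations. Then $\mathcal E_1$ or $\mathcal E_2$ would occur.

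Hence fewer than $3B$ iterations are bad or collisions, and at the end
\[
P\ge P-Q\ge I-5\cdot3B=\lceil n/R\rceil .
\]
In $T_\sA$, each of Alice's bits is the one that $\Pi$ prescribes after the preceding bits. The same holds for Bob's bits in $T_\sB$. So the common prefix is a prefix of the noiseless transcript, and it contains all $n$ exchanges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coding}]
The length was computed above. By Theorem~\ref{thm:sim}, Claims~\ref{clm:phase} and~\ref{clm:hash}, and Proposition~\ref{prop:correct}, the failure probability is at most
\[
2e^{-(2t+1)}+2\cdot2^{-B}\le4\cdot2^{-t}\le2^{-\delta n}.
\]
The key has polynomial length and the tracked list lengths have $O(\log n)$ bits, so every step takes polynomial time.
\end{proof}

\begin{remark}
If the parties share a uniform key that the adversary cannot see, then rate $1-O(\sqrt\delta)$ is achievable against adaptive adversaries too. Skip Phase 1 and take $\lambda=11$. At an exposed iteration $i$, the matrix $K_i$ is independent of the execution so far, so $\Pr[\mathcal E_1]\le2^{9B-11B}$ without a union bound over patterns. The rest of the proof is unchanged.
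\end{remark}

\end{document}
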